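\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\1}{\mathbf 1}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{rad}

\title{Conditional limit theorems for the open stadium billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Bunimovich stadium with a hole made of finitely many boundary arcs, of any size and position. For the map and for the flow, we find the exact coefficient of the $1/t$ tail of the survival probability, which proves a formula predicted by Dettmann and Georgiou. We show that a rescaled surviving orbit converges to an explicit random zigzag. For a hole of length $\eps\to0$, we prove a sharp transition from exponential escape to this regime at time $|\partial Q|\,\eps^{-1}\log(1/\eps)$, where $|\partial Q|$ is the perimeter.
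\end{abstract}

\tableofcontents

\section{Introduction}
An open dynamical system is obtained by declaring part of the phase space to be a hole and discarding the orbits that enter it. Since the work of Pianigiani and Yorke \cite{PY}, the two basic questions have been how fast mass escapes and what the remaining orbits look like. In strongly chaotic systems the escape is exponential. See \cite{DWY} for dispersing billiards with small holes, and \cite{AFGNV} for Gaussian limit laws conditioned on survival.

Intermittency changes both answers. For maps with a neutral fixed point the escape is polynomial \cite{DF,BS2,Su}, and a typical survivor spends almost all of its life in one excursion near that point \cite{Du,WS}. From this description Wang and Su \cite{WS} derived conditional limit laws that are neither Gaussian nor stable.

The classical mechanical example of intermittency is the Bunimovich stadium \cite{Bu}, where an orbit can bounce almost vertically between the flat sides for a long time \cite{VCG}. The closed stadium is well understood. It is modelled by a Young tower \cite{Y,Ma,CZ05}, its Birkhoff sums obey a central limit theorem with normalization $\sqrt{n\log n}$ \cite{BG}, and its correlations decay like $1/n$ \cite{CZ08,BMT}.

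For the open stadium, the physics literature predicts exponential decay followed by a tail $C/t$ \cite{AHO,DG}. Dettmann and Georgiou \cite{DG} calculated $C$ for a hole in a flat side and checked it numerically. Their calculation starts from the premise that only nearly vertical orbits contribute. On the rigorous side, Bunimovich and Su \cite{BS1} proved the exponential law for a hole of length $\eps\to0$ at times of order $1/\eps$. Explicit asymptotics for a fixed hole in Bunimovich billiards are raised as a problem in \cite[Remark 4.2]{Su}, and we know of no earlier solution. We prove the following.
\begin{enumerate}
\item Theorem \ref{thm:survival}: exact asymptotics of the survival probability;
\item Theorem \ref{thm:path} and Corollary \ref{cor:average}: conditional limit laws for the whole trajectory, for Birkhoff averages, and for the state at time $n$;
\item Theorem \ref{thm:transition}: a sharp transition between the exponential and algebraic regimes.
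\end{enumerate}

These results differ from earlier ones in several ways.
\begin{enumerate}
\item The hole may be large or disconnected, and it may meet the flat sides, the semicircles or their junctions. We use no spectral theory of the open system.
\item A survivor makes a random number of long excursions of comparable length, rather than a single one as in \cite{Du,WS}. The main work is to prove that one such cluster accounts for the whole leading term.
\item Conditioned Birkhoff averages have a random limit. In \cite{WS} they converge to the value of the observable at the neutral point.
\item Theorem \ref{thm:transition} lets the hole and the time vary together. It locates the time at which survivors stop obeying the ergodic theorem of the closed billiard.
\end{enumerate}

Three ideas are borrowed. The random change of angle at a semicircle appears in \cite{AHO,BG,CZ08}. The use of the growth lemma to prevent long excursions from recurring goes back to \cite{BG,CZ08}. Proposition \ref{prop:one} is a form of the single big jump principle for heavy-tailed sums.

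Section \ref{sec:notation} fixes notation and Section \ref{sec:results} contains the statements. Section \ref{sec:inducing} describes the inducing scheme and proves the tail estimates. The theorems are proved in Section \ref{sec:proofs}. The Appendix computes the constant and shows that the limit law is not stable.

\section{Notation and conventions}\label{sec:notation}
\begin{enumerate}
\item $C$ and $c$ are positive constants that may change from line to line. They may depend on the table and on a fixed hole.
\item $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. A subscript shows further dependence of the constant. We write $a\sim b$ if $a/b\to1$.
\item $o_k(1)$ is a nonnegative quantity whose upper limit, as the time tends to infinity, tends to $0$ as $k\to\infty$.
\item $S_nf=\sum_{j<n}f\circ T^j$, and $\to_d$ denotes convergence in distribution.
\item $W^{1,1}$ is the space of absolutely continuous paths on $[0,1]$, with norm $\|X\|_\infty+\|X'\|_{L^1}$.
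\item Null sets, such as the orbits that hit a junction, are ignored.
\end{enumerate}

\section{Main results}\label{sec:results}
Fix $\ell>0$. The stadium $Q$ is the rectangle $[0,\ell]\times[-1,1]$ with two half-disks of radius $1$, called \emph{caps}, attached to its vertical sides. The corners of the rectangle are the \emph{junctions}. The area is $|Q|=2\ell+\pi$ and the perimeter is $|\partial Q|=2\ell+2\pi$. The billiard map $T$ acts on $M=\partial Q\times[-\pi/2,\pi/2]$ and preserves
\[
d\mu=\frac{\cos\phi\,dr\,d\phi}{2|\partial Q|}.
\]
The unit speed flow $\Phi^t$ on $Q\times S^1$ preserves the normalized volume $\hat\mu$.

A \emph{hole} is a nonempty finite union $A$ of open arcs of $\partial Q$. Put $H=A\times[-\pi/2,\pi/2]$ and
\[
\tau_H(x)=\inf\{j\ge1:T^jx\in H\},\qquad E_n^H=\{\tau_H>n\},\qquad \mu_n^H=\mu(\,\cdot\mid E_n^H).
\]
For the flow, $\hat\tau$ is the first time at which the particle hits $A$.

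The \emph{shadow} of $A$ is the closure of $\{q\in(0,\ell):(q,1)\in A\text{ or }(q,-1)\in A\}$. The components of its complement in $(0,\ell)$ are the \emph{corridors}. The two endpoints of a corridor $I$ have \emph{reflectivities} $p_I^-$ and $p_I^+$, defined as follows. An endpoint in the shadow has reflectivity $0$. Any other endpoint is $0$ or $\ell$. Its reflectivity is $1$, $\frac13$ or $0$ according as $A$ covers none, one or both of the ends of the adjacent semicircle. An end is covered if $A$ contains an arc of that semicircle terminating there. Set
\begin{equation}\label{eq:K}
\lambda=\tfrac34\log3,\qquad
K_I=|I|^2\,\frac{(1+\lambda p_I^-)(1+\lambda p_I^+)}{1-\lambda^2p_I^-p_I^+},\qquad K_A=\sum_IK_I.
\end{equation}

\begin{theorem}[Survival probability]\label{thm:survival}
For every $\ell>0$ and every hole $A$,
\[
\lim_{n\to\infty}n\,\mu(E_n^H)=\frac{K_A}{2|\partial Q|},\qquad
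\lim_{t\to\infty}t\,\hat\mu(\hat\tau>t)=\frac{2K_A}{\pi|Q|}.
\]
\end{theorem}

We now define the limit process $\xi$. It starts at a point $q$ of a corridor with velocity $v\ne0$ and moves freely. At an endpoint of reflectivity $p$ it dies with probability $1-p$. Otherwise its velocity is multiplied by $-W$, where $W$ is uniform on $[\frac13,3]$. All these choices are independent. The lifetime $\zeta$ is the time of death, or the time at which reflections accumulate. Write $P_{q,v}$ for the law of $\xi$, and put
\[
\Pi=\sum_I\int_I\int_{\mathbb R}P_{q,v}\,dv\,dq.
\]
This measure is infinite if there is a corridor, but $\Pi(\zeta>1)=K_A$ by Proposition \ref{prop:K}.

For the map, let $X_n(j/n)$ be the abscissa of the $j$th collision, $0\le j\le n$, and interpolate linearly. For the flow, let $\hat X_t(s)$ be the abscissa at time $st$. If $f$ is a continuous function on $M$ or on $Q\times S^1$, let $\bar f(q)$ be its average over the vertical periodic orbit with abscissa $q\in[0,\ell]$.

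\begin{theorem}[Conditional limit for trajectories]\label{thm:path}
Let $A$ be a hole. For every continuous $\rho$ on $M$ and every bounded continuous $\Psi$ on $W^{1,1}$,
\begin{equation}\label{eq:main}
n\int_{E_n^H}\Psi(X_n)\,\rho\,d\mu\longrightarrow\frac1{2|\partial Q|}\int_{\{\zeta>1\}}\Psi(\xi)\,\bar\rho(\xi_0)\,d\Pi.
\end{equation}
For continuous $\rho$ on $Q\times S^1$, the quantity $t\int_{\{\hat\tau>t\}}\Psi(\hat X_t)\rho\,d\hat\mu$ converges to the same integral multiplied by $2/(\pi|Q|)$ in place of $1/(2|\partial Q|)$.
\end{theorem}

Suppose that $\rho$ is a probability density and $\bar\rho$ does not vanish identically on the corridors. Then \eqref{eq:main} says that, under $\rho\mu$ conditioned on survival, $X_n$ converges in distribution. The limit law is proportional to $\1_{\{\zeta>1\}}\bar\rho(\xi_0)\Pi$. We spell out two consequences for $\rho=1$.

\begin{corollary}\label{cor:average}
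Suppose that $K_A>0$, and let $\xi$ have law $\Pi(\,\cdot\mid\zeta>1)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every continuous $f$ on $M$,
\[
\frac{S_nf}n\longrightarrow_d\int_0^1\bar f(\xi_s)\,ds\quad\text{under }\mu_n^H.
\]
\item $T^n_*\mu_n^H$ converges weakly to a probability measure on the vertical orbits. On each flat side, its density over the corridor $I$ is the constant $K_I/(2K_A|I|)$.
\end{enumerate}
\end{corollary}

Next we let the hole shrink. Let $A_\eps$ be the arc of length $\eps$ centered at a point $r_*\in\partial Q$ that is not a junction. The corresponding $H=H_\eps$ has measure $\eps/|\partial Q|$. We assume that
\begin{equation}\label{eq:explaw}
\mu\bigl(\tau_H>1/\mu(H)\bigr)\longrightarrow e^{-1}\quad\text{as }\eps\to0.
\end{equation}
This holds for Lebesgue almost every $r_*$, by the Poisson limit law of Bunimovich and Su \cite{BS1}. The \emph{limiting corridors} are defined as follows.
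\begin{itemize}
\item If $r_*$ lies on a flat side with abscissa $q_*$, they are $(0,q_*)$ and $(q_*,\ell)$. The reflectivity is $0$ at $q_*$, and $1$ at $0$ and $\ell$.
\item If $r_*$ lies on a semicircle, there is one corridor $(0,\ell)$, with both reflectivities equal to $1$.
\end{itemize}

\begin{theorem}[Sharp transition]\label{thm:transition}
Assume \eqref{eq:explaw}. Let $\eps\to0$, let $n=n(\eps)$ satisfy $n\eps\to\infty$, and put
\[
n_\eps=|\partial Q|\,\eps^{-1}\log(1/\eps).
\]
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\limsup n/n_\eps<1$, then $\log\mu(E_n^H)\sim-n\eps/|\partial Q|$. For every continuous $f$, $S_nf/n\to\int f\,d\mu$ in probability under $\mu_n^H$.
\item If $\liminf n/n_\eps>1$, then the first limit in Theorem \ref{thm:survival}, the convergence \eqref{eq:main} and Corollary \ref{cor:average} hold, with $K_A$ and $\Pi$ defined by the limiting corridors.
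\end{enumerate}
\end{theorem}

\begin{remark}
For one arc inside a flat side, leaving corridors of lengths $\ell_1$ and $\ell_2$, we get
\[
K_A=\tfrac14(4+3\log3)(\ell_1^2+\ell_2^2).
\]
A vertical flight lasts two units of time. With $n=t/2$, the first limit in Theorem \ref{thm:survival} is therefore the formula of \cite{DG}.
\end{remark}

\begin{remark}
If the closure of $A$ avoids the closed flat sides, then
\[
n\,\mu(E_n^H)\longrightarrow\frac{4+3\log3}{4-3\log3}\cdot\frac{\ell^2}{4(\pi+\ell)},
\]
whatever the size and position of the hole. The same number governs the variance and the correlations of the closed stadium \cite{BG,BMT}. We do not use those asymptotics.
\end{remark}

\begin{remark}
Two cases remain undecided. If the shadow is all of $[0,\ell]$, we only obtain $\mu(E_n^H)=o(1/n)$. Theorem \ref{thm:transition} does not cover the window $n\sim n_\eps$.
\end{remark}

\section{Inducing scheme and Young tower}\label{sec:inducing}
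\subsection{Passages through a cap}
A \emph{passage} is a maximal piece of trajectory inside a cap. Between passages, the angle $\theta\in[0,\pi/2]$ between the trajectory and the vertical is constant.

We record the height $y$ and the vertical direction by one coordinate $z\in\mathbb R/4\mathbb Z$. It equals $y$ when the particle moves up, and $2-y$ when it moves down. In the rectangle, $z$ increases by $\cot\theta$ per unit of horizontal distance. Put $u=z$ for $z\in(-1,1)$ and $u=z-2$ for $z\in(1,3)$, and define
\[
W(u)=\max\{1-2u,\,4u-1\}.
\]

\begin{lemma}\label{lem:cap}
Consider a passage with entrance data $(z,\theta)$ and exit data $(z',\theta')$, where $\theta$ is small. Put $\psi=\arcsin(u\sin\theta)$. The first collision is at distance $\theta-\psi<2\theta$ from the junction toward which the particle is moving vertically.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\psi<\theta/3$, there is no other collision, and $\theta'=\theta-2\psi$.
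\item If $\psi>\theta/3$, there is exactly one more collision, within $2\theta$ of the other junction of this cap, and $\theta'=4\psi-\theta$.
\end{enumerate}
In particular, $\theta/3\le\theta'\le3\theta$. On each branch, $z'$ and $\theta'/\theta$ are smooth in $(z,\theta)$ up to $\theta=0$. At $\theta=0$ the two cases are separated by $u=1/3$, and $\theta'/\theta=W(u)$.
\end{lemma}

\begin{proof}
By symmetry, assume that the particle moves up into the right cap. Put the origin at the center of the circle, and measure angles clockwise from the upward vertical.

The line through $(0,u)$ with direction $\theta$ meets the circle at the angle $s$ given by $\sin(\theta-s)=u\sin\theta$. So $s=\theta-\psi$. In a circle, each reflection turns the direction and advances the collision point by $\pi-2\psi$. The next two points on the full circle are thus at angles $\pi+\theta-3\psi$ and $2\pi+\theta-5\psi$. The first lies on the right semicircle exactly when $\psi>\theta/3$, and in that case the second does not. This gives the formulas for $\theta'$, and $|\psi|<\theta$ gives the bounds.

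Angular momentum is conserved, so the exit height is $-u\sin\theta/\sin\theta'$. The smoothness statements follow.
\end{proof}

By time reversal, the bounds $\theta/3\le\theta'\le3\theta$ also hold whenever $\theta'$ is small.

\subsection{The induced map and the tower}
Let $Y\subset M$ be the set of first collisions of passages. Let $R$ be the first return time to $Y$, let $F=T^R$, and let $\nu=\mu(\,\cdot\mid Y)$. The orbit from one visit to $Y$ until just before the next is an \emph{excursion}. Put
\[
N_n=\#\{1\le j\le n:T^jx\in Y\}.
\]

For large $w$, let $D_w\subset Y$ correspond to the passages entered with $\theta<1/w$. By Lemma \ref{lem:cap}, $D_w$ consists of four triangles $\{|\psi|<\theta<1/w\}$, one at each junction. Here $(\theta,\psi)$ are affine functions of $(r,\phi)$, and the sides $\psi=\pm\theta$ lie in $\partial Y$. We have
\begin{equation}\label{eq:D}
\nu(D_w)\asymp w^{-2},\qquad F^{-1}D_w\subset D_{w/3},\qquad \nu(\{R>w\}\setminus D_{cw})\lesssim w^{-3}.
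\end{equation}
To see the last estimate, note that an excursion with $w/2$ flat collisions has $\theta'\lesssim1/w$, and hence $\theta\lesssim1/w$. An excursion with $w/2$ collisions on the semicircle starts within $O(1/w)$ of a junction, with $\cos\phi\lesssim1/w$. In particular, $\nu(R>w)\lesssim w^{-2}$.

We use the following known properties of $F$, due to Markarian \cite{Ma} and Chernov and Zhang \cite{CZ05}. Unstable manifolds are measured in the metric $\cos\phi\,|dr|$, which on $D_w$ is comparable to their Euclidean length.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item The maximal unstable manifolds form a measurable partition of $Y$ into curves with uniformly bounded slope $d\phi/dr$. The conditional measures of $\nu$ are uniformly comparable to normalized length. See \cite[Section 4]{CZ05} and \cite[Proposition 2.1]{BG}.
\item At points of $D_w$, the map $F^{-1}$ contracts unstable manifolds by a factor $O(1/w)$. See \cite[Proposition 2.2]{BG}.
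\item (Growth lemma.) Let $\Gamma$ be an arc of an unstable manifold. For $x\in\Gamma$, let $\rad_{\Gamma,d}(x)$ be the distance from $F^dx$ to the nearest endpoint of the smooth component of $F^d\Gamma$ containing it. There are $d_0\ge1$ and $\vartheta<1$ such that, for all $\delta>0$ and all multiples $d\ge0$ of $d_0$,
\[
|\{x\in\Gamma:\rad_{\Gamma,d}(x)<\delta\}|\le C\delta(\vartheta^d+|\Gamma|).
\]
This is Condition 4.7 of \cite{CZ05}, verified there for the stadium, iterated as in \cite{Ch}.
\end{enumerate}

The map $F$ has a Young tower with exponential tails, on whose partition elements $R$ is constant; see \cite{Ma,CZ05}, \cite[Section 2]{BG} and \cite{BMT}. Its base is a full-branch Gibbs--Markov map after collapsing stable leaves. We state this in terms of the natural extension.

There are a space $\Omega$ of two-sided sequences $\omega$ over a countable alphabet, a probability $\PP$ invariant under the shift $G$, and a map $\chi:\Omega\to Y$. There are also positive integer functions $\sigma$ and $L$ of $\omega_0$, with finite means $\bar\sigma$ and $\bar L$, and a constant $\gamma<1$. They have the following properties.
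\begin{enumerate}[label=\textup{(Y\arabic*)}]
\item $\chi\circ G=F^\sigma\circ\chi$ and $L=\sum_{j<\sigma}R\circ F^j\circ\chi$. Moreover, $\EE\sum_{j<\sigma}f\circ F^j\circ\chi=\bar\sigma\int f\,d\nu$ for all $f\ge0$.
\item $\PP(\sigma>j)\le C\gamma^j$.
\item Let $g\ge0$. If $B$ depends on $(\omega_i)_{i\le0}$ and $B'$ depends on $(\omega_i)_{i>g}$, then
\[
|\PP(B\cap B')-\PP(B)\PP(B')|\le C\gamma^g\,\PP(B)\PP(B').
\]
\item If $\omega_i=\omega_i'$ for $|i|\le g$, then $\operatorname{dist}(T^l\chi\omega,T^l\chi\omega')\le C\gamma^g$ for $0\le l<L(\omega)$.
\end{enumerate}
Property (Y3) is the standard mixing estimate for Gibbs--Markov maps \cite{AD}. Property (Y4) combines the hyperbolicity of $F$ with the H\"older control of distances during an excursion; see \cite[Section 2.3]{BG} and \cite{BS1}.

Write $L_i=L\circ G^i$. The tower $\Delta=\{(\omega,l):0\le l<L_0\}$ carries the invariant probability $\mu_\Delta=\bar L^{-1}\,\PP\times\text{counting}$. The map $(\omega,l)\mapsto T^l\chi\omega$ sends $\mu_\Delta$ to $\mu$, and we lift sets and functions from $M$ to $\Delta$ without renaming them.

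The orbit of $(\omega,l)$ is divided into \emph{blocks}. Block $0$ occupies the times $0\le j<L_0-l$. It is followed by blocks $1,2,\dots$ of lengths $L_1,L_2,\dots$.

\subsection{Tail estimates}
We first show that a long excursion is unlikely to recur after many returns.

\begin{proposition}\label{prop:pair}
There is $\vartheta_1<1$ such that, for all $w>0$ and $d\in\mathbb Z$,
\[
\nu(R>w,\ R\circ F^d>w)\lesssim w^{-2}\bigl(\vartheta_1^{|d|}+w^{-1}\bigr).
\]
\end{proposition}

\begin{proof}
We may assume that $w$ is large and $d\ge0$. By \eqref{eq:D}, it suffices to bound $\nu(D_w\cap F^{-d}D_w)$ when $d$ is a multiple of $d_0$.

Let $\Gamma(x)$ be the maximal unstable manifold through $x$, and let $\rad(x)$ be the distance from $x$ to its nearest endpoint. Since $\rad(F^jx)\ge\rad_{\Gamma(x),j}(x)$, invariance, (F1) and (F3) give
\[
\nu(\rad<\delta)\le\int\min\bigl\{1,\ C\delta(1+\vartheta^j/|\Gamma(x)|)\bigr\}\,d\nu
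\]
for multiples $j$ of $d_0$. Letting $j\to\infty$ yields $\nu(\rad<\delta)\lesssim\delta$. We claim the local bound
\begin{equation}\label{eq:short}
\nu(D_w\cap\{\rad<\delta\})\lesssim\delta/w\qquad(0<\delta\le1/w).
\end{equation}

Let $x\in D_w$ be joined to an endpoint of $\Gamma(x)$ by an arc shorter than $\delta$. This arc lies in $D_{cw}$, so by (F2) its preimage has length $O(\delta/w)$. The preimage ends at an endpoint of $\Gamma(F^{-1}x)$ or at a singularity of $F$. By Lemma \ref{lem:cap}, there are three possibilities.
\begin{itemize}
\item It ends at an endpoint of $\Gamma(F^{-1}x)$. Then $\rad(F^{-1}x)\lesssim\delta/w$.
\item It ends on one of the four segments $\psi=\theta/3$. Then $F^{-1}x$ is within $O(\delta/w)$ of these segments.
\item It ends where the number of flat collisions changes because the orbit hits a junction of the next cap. Then $x\in D_w$ is within $O(\delta)$ of $\partial Y$.
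\end{itemize}
Each possibility has measure $O(\delta/w)$, which proves \eqref{eq:short}.

Cut every unstable manifold of length at least $2\delta$ into arcs $\Gamma$ with lengths in $[\delta,2\delta]$. The arcs that meet $D_w$ lie in $D_{cw}$, and they cover $D_w\cap\{\rad\ge\delta\}$.

An unstable manifold through a point of $D_w$ has bounded slope and cannot continue past the nearby junction. Hence $F^dx\in D_w$ implies $\rad_{\Gamma,d}(x)\lesssim1/w$. By (F1) and (F3), this event has conditional probability $O(w^{-1}(1+\vartheta^d/\delta))$ on each $\Gamma$. Therefore
\[
\nu(D_w\cap F^{-d}D_w)\lesssim\delta/w+w^{-3}(1+\vartheta^d/\delta).
\]
Take $\delta=\vartheta^{d/2}/w$.
\end{proof}

Put $R_w=R\1_{\{R\le w\}}$ and $L^{[w]}=\sum_{j<\sigma}R_w\circ F^j\circ\chi$. Thus $L^{[w]}$ is the time that a block spends in excursions of length at most $w$.

\begin{lemma}\label{lem:moment}
For $w\ge2$, we have $\EE\bigl[(L^{[w]})^{5/2}\bigr]\lesssim w^{1/2}$.
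\end{lemma}

\begin{proof}
Let $a,b>0$, with minimum $s$ and maximum $t$. The measure $\nu(R>a,R\circ F^d>b)$ is $O(t^{-2})$, and it is also bounded by Proposition \ref{prop:pair} with threshold $s$. The geometric mean of these bounds, with weights $\frac34$ and $\frac14$, is
\[
O\bigl(t^{-3/2}s^{-1/2}(\vartheta_1^{|d|/4}+s^{-1/4})\bigr).
\]
Integrating against $b^{1/2}\,da\,db$ over $(0,w)^2$ gives
\begin{equation}\label{eq:two}
\int R_w\,(R_w\circ F^d)^{3/2}\,d\nu\lesssim\vartheta_1^{|d|/4}w^{1/2}+w^{1/4}.
\end{equation}

Let $J=\lceil C\log w\rceil$ with $C$ large. By (Y2), the event $\{\sigma>J\}$ contributes at most $w^{5/2}\EE[\sigma^{5/2};\sigma>J]\lesssim1$ to the moment. On $\{\sigma\le J\}$, write $(L^{[w]})^{5/2}=L^{[w]}(L^{[w]})^{3/2}$ and use (Y1). This bounds the remaining contribution by
\[
\bar\sigma\int R_w\Bigl(\sum_{|d|\le J}R_w\circ F^d\Bigr)^{3/2}d\nu.
\]
By Minkowski's inequality in $L^{3/2}(R_w\,d\nu)$ and \eqref{eq:two}, this is $O\bigl((w^{1/3}+Jw^{1/6})^{3/2}\bigr)=O(w^{1/2})$.
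\end{proof}

Let $\Lambda_n=\{(\omega,l):L_0-l>n\}$ be the set on which block $0$ covers $[0,n]$. Part (i) of the next proposition is known from \cite{CZ08}. Part (ii) says that a long block consists essentially of boundedly many consecutive excursions.

\begin{proposition}\label{prop:long}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\PP(L>n)\lesssim n^{-2}$, and hence $\mu_\Delta(\Lambda_n)\lesssim n^{-1}$.
\item $n\,\mu_\Delta(\Lambda_n\cap\{N_n>k\})=o_k(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By (Y1), Lemma \ref{lem:moment} and Markov's inequality,
\[
\PP(L>n)\le\PP(L^{[n]}>n)+\bar\sigma\,\nu(R>n)\lesssim n^{-2}.
\]

(ii) Fix $\delta>0$ and put $w=\delta n$. Consider the points of $\Delta$ that lie in a block longer than $n$ and in an excursion of length at most $w$. By H\"older's inequality, their measure is
\[
\bar L^{-1}\EE[L^{[w]};L>n]\lesssim w^{1/5}n^{-6/5}=\delta^{1/5}/n.
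\]
A point of $\Lambda_n$ and its $n$th iterate both lie in a block longer than $n$. So, outside a set of measure $O(\delta^{1/5}/n)$, both lie in excursions longer than $w$.

Let $J=\lceil C\log n\rceil$ with $C$ large. Then $\mu_\Delta(\sigma>J)\lesssim\|L\|_{3/2}\PP(\sigma>J)^{1/3}\lesssim n^{-2}$, and we discard this set too.

Every remaining point of $\Lambda_n\cap\{N_n>k\}$ lies in an excursion that starts in $B_d=\{R>w,R\circ F^d>w\}$, where $d=N_n\in(k,J]$. By H\"older's inequality and Proposition \ref{prop:pair}, the measure of such points is at most
\[
\sum_{k<d\le J}\int_{B_d}R\,d\nu\le\sum_{k<d\le J}\Bigl(\int_{R>w}R^{3/2}d\nu\Bigr)^{2/3}\nu(B_d)^{1/3}\lesssim w^{-1}\bigl(\vartheta_1^{k/3}+Jw^{-1/3}\bigr).
\]
The upper limit of $n\,\mu_\Delta(\Lambda_n\cap\{N_n>k\})$ is therefore $O(\delta^{1/5}+\delta^{-1}\vartheta_1^{k/3})$. Let $k\to\infty$, and then $\delta\to0$.
\end{proof}

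Given $n$, call block $i$ \emph{big} if $L_i>n^{9/10}$.

\begin{lemma}\label{lem:LD}
Let $U$ be a function of finitely many coordinates of $\omega$ with $|U|\le CL_0$, and let $\eta>0$. Outside a set of $\PP$-measure $O_{U,\eta}(n^{-10})$,
\begin{equation}\label{eq:LD}
\Bigl|\sum_{i\in\mathcal I,\ i\text{ not big}}U\circ G^i-\#\mathcal I\cdot\EE U\Bigr|\le\eta n\quad\text{for all integer intervals }\mathcal I\subset[1,2n].
\end{equation}
Outside a set of $\mu_\Delta$-measure $O_{U,\eta}(n^{-8/5})$, \eqref{eq:LD} holds and at most one of the blocks $0,\dots,n+1$ is big.
\end{lemma}

\begin{proof}
The variable $U\1_{\{L_0\le n^{9/10}\}}$ is $O(n^{9/10})$, has variance $O(n^{9/10})$, and has mean $\EE U+o(1)$. Split $\mathcal I$ into residue classes modulo $\lceil\log^2n\rceil$. By (Y3), for large $n$ the joint law of the terms in one class is at most twice the product law. By Bernstein's inequality, a class deviates from its mean by more than $\eta n/(2\lceil\log^2n\rceil)$ with probability $O(\exp(-c_{U,\eta}n^{1/10}/\log^4n))$. A union bound proves the first assertion.

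Under $\mu_\Delta$, the sequence $\omega$ has law $L_0\PP/\bar L$. Since $L_0\in L^{3/2}$, the set where \eqref{eq:LD} fails has $\mu_\Delta$-measure $O(n^{-10/3})$. By (Y3) and Proposition \ref{prop:long}(i), the measure of having two big blocks is $O(n^{-9/10}\cdot n^{-4/5}+n^{-8/5})$.
\end{proof}

\subsection{Holes in the tower}
Let $\cH$ be the event that $T^l\chi\omega\in H$ for some $0\le l<L_0$. We approximate it by events that depend only on $\omega_{-g},\dots,\omega_g$. Let $\cH^-$ and $\cH^+$ be the unions of the cylinders on these coordinates that are contained in $\cH$ and that meet $\cH$, respectively.

If $\omega\in\cH^+\setminus\cH^-$, then by (Y4) some collision $T^l\chi\omega$ with $l<L_0$ is within $C\gamma^g$ of an endpoint of $A$. Hence
\begin{equation}\label{eq:approx}
\PP(\cH^+\setminus\cH^-)\lesssim\gamma^g,\qquad 0<\PP(\cH)\le\bar L\mu(H),
\end{equation}
uniformly for $A=A_\eps$. Put $\cA_m^\pm=\{G^i\omega\notin\cH^\pm\text{ for }1\le i\le m\}$.

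\begin{lemma}\label{lem:avoid}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For a fixed hole, there are $g$ and $\kappa>0$ such that $\PP(\cA_m^-)\lesssim e^{-\kappa m}$ for all $m$.
\item Let $A=A_\eps$, assume \eqref{eq:explaw}, and take $g=\lceil\log^2\eps\rceil$. There are $\kappa,\kappa'\sim\bar L\mu(H)$ such that, for small $\eps$ and all $m$,
\[
\PP(\cA_m^-)\le3e^{-\kappa m},\qquad\PP(\cA_m^+)\ge\tfrac13e^{-\kappa'm}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:approx}, choose $g$ with $\PP(\cH^-)>0$. Then choose $g'$ with $(1+C\gamma^{g'})(1-\PP(\cH^-))<1$. Apply (Y3) to indices spaced $2g+g'+1$ apart.

(ii) Let $m_\eps=\lfloor1/(\bar L\mu(H))\rfloor$. We first show that $\PP(\cA^\pm_{m_\eps})\to e^{-1}$.

Under $\mu_\Delta$, block $1$ starts at a time whose law does not depend on $\eps$. By the ergodic theorem, block $m_\eps$ ends at time $(1+o(1))/\mu(H)$ in probability. The measure of hitting $H$ during $j$ prescribed times is at most $j\mu(H)$. So \eqref{eq:explaw} shows that the $\mu_\Delta$-measure of avoiding $H$ in blocks $1,\dots,m_\eps$ tends to $e^{-1}$.

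Now replace $\cH$ by $\cH^\pm$ and drop the indices $i\le2g$. By \eqref{eq:approx}, this changes the event by a set of $\PP$-measure $O(m_\eps\gamma^g+g\eps)=o(1)$, and hence of $\mu_\Delta$-measure $o(1)$. The new event depends only on $(\omega_i)_{i>g}$. By (Y3), its measures under $\PP$ and $\mu_\Delta$ differ by $o(1)$. Thus $\PP(\cA^\pm_{m_\eps})\to e^{-1}$.

Let $m'=m_\eps+3g\sim m_\eps$. By (Y3),
\[
\PP(\cA^-_{jm'})\le\bigl((1+C\gamma^g)\PP(\cA^-_{m_\eps})\bigr)^j,
\]
which gives the upper bound.

For the lower bound, put $a_j=\PP(\cA^+_{jm'})$, so that $a_0=1$ and $a_1\to e^{-1}$. For $j\ge1$, the event $\cA^+_{(j+1)m'}$ contains
\[
\Bigl(\cA^+_{jm'}\cap G^{-(jm'+3g)}\cA^+_{m_\eps}\Bigr)\setminus\Bigl(\cA^+_{(j-1)m'}\cap\bigcup_{jm'<i\le jm'+3g}G^{-i}\cH^+\Bigr).
\]
By (Y3) and \eqref{eq:approx}, $a_{j+1}\ge(e^{-1}-o(1))a_j-O(g\eps)a_{j-1}$, uniformly in $j$. For small $\eps$, induction gives $a_{j+1}\ge a_j/3$ for all $j$. Substituting this back gives $a_{j+1}\ge(e^{-1}-o(1))a_j$, which proves the lower bound.
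\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
We treat two settings together. Either the hole is fixed and $n\to\infty$, or $A=A_\eps$ satisfies \eqref{eq:explaw}, with $\eps\to0$ and $n\eps\to\infty$. In the second setting, ``corridors'' means the limiting corridors. We take $g$ and $\kappa$ from Lemma \ref{lem:avoid}. In both settings, $g=o(n)$ and $\kappa n\to\infty$.

\subsection{Decomposition of \texorpdfstring{$E_n^H$}{the survival set}}
Fix $0<\eta<1/4$. Let $B_n\subset\Delta$ be the set on which no single block contains all the integer times in $[\eta n,(1-\eta)n]$.

\begin{proposition}\label{prop:one}
In both settings,
\[
\mu_\Delta(E_n^H\cap B_n)\le Ce^{-(1-\eta)\kappa n/\bar L}+o(1/n).
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:LD} with $U=L_0$ and tolerance $\eta/10$, and discard its exceptional set. Consider a remaining point of $E_n^H\cap B_n$. Let $m\le n$ be the number of blocks $i\ge1$ contained in $[1,n]$. Then blocks $1,\dots,m$ avoid $H$, and blocks $0,\dots,m+1$ cover $[0,n]$.

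\emph{Case 1: $L_i\le\eta n/4$ for all $0\le i\le m+1$.} Since at most one block is big,
\[
n\le(m+1)\bar L+\eta n/10+\eta n/4+n^{9/10}.
\]
For large $n$ this gives $m\ge g+m_0$, where $m_0=\lceil(1-\eta)n/\bar L\rceil$. Hence $G^g\omega\in\cA^-_{m_0}$. This event depends only on $(\omega_i)_{i\ge1}$. By (Y3), its $\mu_\Delta$-measure is $O(\PP(\cA^-_{m_0}))=O(e^{-\kappa m_0})$.

\emph{Case 2: $L_b>\eta n/4$ for some $0\le b\le m+1$.} Then $b$ is the only big block. By the definition of $B_n$, it either starts after time $\eta n$ or ends before time $(1-\eta)n$. Put $m_1=\lfloor\eta n/(6\bar L)\rfloor$. By \eqref{eq:LD}, either the $3m_1$ indices just before $b$ or the $3m_1$ indices just after $b$ all belong to $[1,m]$.

The middle third of these blocks avoids $H$, so a shift of $\cA^-_{m_1}$ occurs. Since $g\le m_1$, this event depends only on the $3m_1$ coordinates in question. These include neither $\omega_0$ nor $\omega_b$. Sum over $b$ and use (Y3) and Proposition \ref{prop:long}(i). The measure of Case 2 is at most
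\[
C\bigl(\EE[L;L>\eta n/4]+n\PP(L>\eta n/4)\bigr)e^{-\kappa m_1}\lesssim_\eta n^{-1}e^{-\kappa m_1}=o(1/n).\qedhere
\]
\end{proof}

Put $n_1=\lceil\eta n\rceil$ and $n'=\lfloor(1-\eta)n\rfloor-n_1$. A point outside $B_n$ is mapped into $\Lambda_{n'}$ after $n_1$ steps. Proposition \ref{prop:long}(i) therefore gives
\begin{equation}\label{eq:upper}
\mu(E_n^H)\lesssim_\eta e^{-(1-\eta)\kappa n/\bar L}+n^{-1}.
\end{equation}
Now suppose that
\begin{equation}\label{eq:star}
n\,e^{-(1-\eta)\kappa n/\bar L}\longrightarrow0\quad\text{for all sufficiently small }\eta>0.
\end{equation}
This is automatic for a fixed hole. For such $\eta$, Propositions \ref{prop:one} and \ref{prop:long}(ii) give
\begin{equation}\label{eq:bulk}
n\,\mu\bigl(E_n^H\cap\{N_{n'}\circ T^{n_1}>k\}\bigr)=o_k(1).
\end{equation}

\subsection{Proof of Theorems \ref{thm:survival} and \ref{thm:path}}
\subsubsection*{Scheme of proof}
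\begin{enumerate}
\item An orbit with boundedly many passages is almost vertical.
\item The entrance coordinates of its passages are asymptotically independent and uniform.
\item This gives \eqref{eq:main} on the set $\{N_n\le k\}$.
\item Estimate \eqref{eq:bulk} and stationarity remove the restriction on $N_n$.
\item The flow is treated in the same way, using the result for the map.
\end{enumerate}

\subsubsection*{Step 1: orbits with few passages}
\begin{lemma}\label{lem:few}
Fix $k$. Apart from a set of measure $O_k(n^{-2})$, every point of $\{N_n\le k\}$ lies on a flat side, and all its flights up to time $n$ make angles $O_k(1/n)$ with the vertical.
\end{lemma}

\begin{proof}
The orbit contains a run of at least $n/(3k+3)$ consecutive collisions, either on one semicircle or on the flat sides.

In the first case, $\cos\phi\lesssim_k1/n$ at one of $O_k(1)$ equally spaced times. This has measure $O_k(n^{-2})$.

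In the second case, $\theta\lesssim_k1/n$ during the run. Lemma \ref{lem:cap} and its time reversal carry this bound through all the passages. If the initial point is on a semicircle, it is then within $O_k(1/n)$ of a junction, with $|\phi|\lesssim_k1/n$. This again has measure $O_k(n^{-2})$.
\end{proof}

\subsubsection*{Step 2: equidistribution}
\begin{lemma}\label{lem:equi}
Start the closed billiard in the rectangle with angle $\theta$, a given horizontal direction and a given coordinate $z_0$. Let the abscissa $q$ be uniform on $(0,\ell)$, and let $z_j$ be the entrance coordinate of the $j$th passage. For fixed $k$, as $\theta\to0$,
\[
(q,z_1,\dots,z_k)\longrightarrow_d(q,Z_1,\dots,Z_k),
\]
where the $Z_j$ are uniform on $\mathbb R/4\mathbb Z$ and independent of each other and of $q$.
\end{lemma}

\begin{proof}
Let $\theta_j$ be the entrance angle of the $j$th passage. Then $\theta_j\asymp\theta$ by Lemma \ref{lem:cap}; constants in this proof may depend on $k$. We show by induction on $j$ that, up to a set of length $O(\theta)$, the interval $(0,\ell)$ is a union of intervals on each of which the following hold.
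\begin{enumerate}[label=(\alph*)]
\item $q,z_1,\dots,z_{j-1}$ vary by $O(\theta)$.
\item $q\mapsto z_j$ is a $C^1$ bijection onto $(-1,3)$, whose derivative is constant up to a factor $1+O(\theta)$.
\item $\theta_j$ is a $C^1$ function of $z_j$, and $d\theta_j/dz_j=O(\theta^2)$.
\end{enumerate}
For $j=1$ this is clear, because $\theta_1=\theta$ and $z_1$ is affine in $q$ with slope $\pm\cot\theta$.

Suppose it holds for $j$, and take one of the intervals. Let $u_j$ be the value of $u$ at $z_j$, and discard the part where $|u_j-1/3|<C\theta$. Four subintervals remain, each lying in one branch of Lemma \ref{lem:cap}. On each of them, that lemma and (c) give
\[
\frac{d\theta_{j+1}}{dz_j}=\theta_jW'(u_j)+O(\theta^2),\qquad W'(u_j)\in\{-2,4\}.
\]
Moreover, $z_{j+1}=z_j'+\ell\cot\theta_{j+1}$, where the exit coordinate $z_j'$ has bounded derivative. Hence
\[
\frac{dz_{j+1}}{dz_j}=-\frac{\ell\,W'(u_j)}{\theta_jW(u_j)^2}\,(1+O(\theta)).
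\]
So a full turn of $z_{j+1}$ corresponds to a $z_j$-interval of length $O(\theta)$, on which this derivative is constant up to a factor $1+O(\theta)$. The incomplete turns at the ends of the four subintervals have total $z_j$-length $O(\theta)$, and we discard them. The quotient of the two derivatives gives $d\theta_{j+1}/dz_{j+1}=O(\theta^2)$. This completes the induction.

By (a) and (b), the expectation of a continuous function of $(q,z_1,\dots,z_j)$ changes by $o(1)$ when $z_j$ is replaced by an independent uniform variable. Apply this for $j=k,k-1,\dots,1$.
\end{proof}

\subsubsection*{Step 3: the limit with boundedly many passages}
On $\{\zeta>1\}$, let $N<\infty$ be the number of reflections of $\xi$ before time $1$.

\begin{proposition}\label{prop:local}
In both settings, for fixed $k$ and for $\rho,\Psi$ as in Theorem \ref{thm:path},
\[
n\int_{E_n^H\cap\{N_n\le k\}}\Psi(X_n)\rho\,d\mu\longrightarrow\frac1{2|\partial Q|}\int_{\{\zeta>1,\,N\le k\}}\Psi(\xi)\bar\rho(\xi_0)\,d\Pi.
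\]
\end{proposition}

\begin{proof}
On a flat side, use the abscissa $q$ and the variable $v=\pm2n\tan\theta$, whose sign is the horizontal direction. Lemma \ref{lem:few} restricts the left side to $|v|\le C_k$. The right side is also carried by such a range: some free flight of $\xi$ lasts at least $1/(k+1)$, and each reflection changes the speed by a factor in $[\frac13,3]$. In this range, on each flat side,
\[
n\,d\mu=(1+o(1))\frac{dq\,dv}{4|\partial Q|},
\]
and $\rho$ is uniformly close to its value at $\phi=0$. By dominated convergence, it suffices to fix the side and $v\ne0$ and to integrate in $q$.

By Lemma \ref{lem:equi} and Skorokhod's representation theorem, we may assume that $(q,z_1,\dots,z_k)$ converges almost surely to a limit with the stated law. Let $U_j$ be the value of $u$ at $Z_j$. It is uniform on $(-1,1)$ and independent of the vertical direction.

By Lemma \ref{lem:cap}, the speed of $X_n$ after the $j$th passage tends to $|v|W(U_1)\cdots W(U_j)$. Each passage takes at most two collisions, during which $X_n'$ is bounded. Thus the rescaled times of the first $k+1$ passages converge, and almost surely none of the limits equals $1$. On the event that at most $k$ of these limits are below $1$, the path $X_n$ converges in $W^{1,1}$ to the zigzag in $[0,\ell]$ with these speeds. The variable $W(U_j)$ is uniform on $[\frac13,3]$, and this remains true conditionally on $U_j<\frac13$.

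It remains to identify survival. The collisions alternate between the top and the bottom of the table, with horizontal steps $O_k(1/n)$. These steps are much shorter than the arcs of the hole, since $n\eps\to\infty$ in the second setting. So an orbit that starts in the shadow or reaches it escapes within rescaled time $o(1)$, while no flat collision over a compact part of a corridor lies in the hole.

Collisions with a semicircle occur within $O_k(1/n)$ of its ends. If neither end is covered, the passage is survived. If both are covered, it is not. If exactly one is covered, it is survived precisely when there is a single collision, at the other end. In the limit this means that $U_j<\frac13$ and that the vertical direction is the prescribed one. This event has probability $\frac23\cdot\frac12=\frac13$, and given it, $W(U_j)$ is still uniform.

These are the rules defining $P_{q,v}$. Hence $\1_{E_n^H\cap\{N_n\le k\}}\Psi(X_n)$ converges almost surely to $\1_{\{\zeta>1,N\le k\}}\Psi(\xi)$. Adding the two flat sides produces $\bar\rho$ and the stated constant.
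\end{proof}

\subsubsection*{Step 4: conclusion for the map}
Assume \eqref{eq:star}, and write $c_0=1/(2|\partial Q|)$. Take $\rho=\Psi=1$ in Proposition \ref{prop:local} and let $k\to\infty$. Since $\Pi(\zeta>1)=K_A$, this gives
\[
\liminf n\,\mu(E_n^H)\ge c_0K_A.
\]
For the upper bound, note that
\[
E_n^H\cap\{N_{n'}\circ T^{n_1}\le k\}\subset T^{-n_1}\bigl(E_{n'}^H\cap\{N_{n'}\le k\}\bigr).
\]
Apply invariance, Proposition \ref{prop:local} at time $n'$, and \eqref{eq:bulk}. Letting $k\to\infty$ gives
\[
\limsup n\,\mu(E_n^H)\le\frac{c_0K_A}{1-2\eta}.
\]
Since $\eta$ is arbitrarily small, $n\,\mu(E_n^H)\to c_0K_A$. Subtracting the limit in Proposition \ref{prop:local} gives
\begin{equation}\label{eq:tight}
n\,\mu(E_n^H\cap\{N_n>k\})\longrightarrow c_0\,\Pi(\zeta>1,N>k),
\end{equation}
and the right side tends to $0$ as $k\to\infty$. As $\rho$ and $\Psi$ are bounded, Proposition \ref{prop:local} and \eqref{eq:tight} imply \eqref{eq:main}.

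\subsubsection*{Step 5: the flow}
Here the hole is fixed. Let $\hat N_t$ be the number of passages that meet the time interval $[0,t]$.

A passage lasts at most $\pi+4$. So if $\hat N_t\le k$, some stay in the rectangle lasts at least $t/(k+1)-\pi-4$. As in Lemma \ref{lem:few}, outside a set of measure $O_k(t^{-2})$ the particle starts in the rectangle with $\theta\lesssim_k1/t$. In the coordinates $q$, $v=\pm t\sin\theta$ and $z_0\in\mathbb R/4\mathbb Z$,
\[
t\,d\hat\mu=(1+o(1))\frac{dq\,dv\,dz_0}{2\pi|Q|}.
\]
Fix $(v,z_0)$ and repeat the proof of Proposition \ref{prop:local}. Integrating over $z_0$ gives that proposition for the flow, with constant $4/(2\pi|Q|)$.

We now prove a substitute for \eqref{eq:bulk}. Fix $\eta\in(0,1)$ and put $n=\lfloor\eta t/(\ell+2)\rfloor-1$. For a point $y$ of the flow, let $x_s(y)\in M$ be its first collision after time $s$. Flights have length at most $\ell+2$, so the law of $x_s$ under $\hat\mu$ is at most $C\mu$, uniformly in $s$. For the same reason, $x_s\in E_n^H$ whenever $\hat\tau>t$ and $s\le(1-\eta)t$.

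By \eqref{eq:tight} and Lemma \ref{lem:few}, we may remove from $\{\hat\tau>t\}$ a set of measure $o_k(1)/t$ so that $N_n(x_s)\le k$ and the $n$ flights after $x_s$ are almost vertical. Each of these flights is longer than $1$. Hence at most $k+2$ passages meet $[s,s+n]$. Apply this to the $O(1/\eta)$ times $s=0,n,2n,\dots$ not exceeding $(1-\eta)t$. For fixed $\eta$, we obtain
\[
t\,\hat\mu\bigl(\hat\tau>t,\ \hat N_{(1-\eta)t}>k\bigr)=o_k(1).
\]
The argument of Step 4 now applies, with $(1-\eta)t$ in place of $n'$ and no time shift. This completes the proofs of Theorems \ref{thm:survival} and \ref{thm:path}.\qed

\subsection{Proof of Corollary \ref{cor:average}}
(a) Extend $\bar f$ continuously to $\mathbb R$ by constants. Outside the exceptional set of Lemma \ref{lem:few}, an orbit with $N_n\le k$ alternates between top and bottom. Its horizontal steps and reflection angles are $O_k(1/n)$. Uniformly on such orbits,
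\[
\frac{S_nf}n-\int_0^1\bar f(X_n(s))\,ds\longrightarrow0.
\]
By \eqref{eq:tight}, the other orbits have $\mu_n^H$-measure $o_k(1)$. The integral is a continuous functional on $W^{1,1}$, so \eqref{eq:main} gives the result.

(b) Take $\Psi=1$ in \eqref{eq:main} and use Proposition \ref{prop:K}. This shows that $\mu_n^H$ converges weakly to the stated measure.

Let $\iota(r,\phi)=(r,-\phi)$. Since $\iota T\iota=T^{-1}$ and $\iota H=H$, we have $\iota T^nE_n^H=TE_n^H$. Thus $T^n_*\mu_n^H=(\iota T)_*\mu_n^H$. The map $\iota T$ is continuous at the vertical orbits with abscissa in $(0,\ell)$, where it exchanges the two sides. It therefore preserves the limit measure.\qed

\subsection{Proof of Theorem \ref{thm:transition}}
Put $s=n\mu(H)=n\eps/|\partial Q|$. Then $s\to\infty$, $n/n_\eps=s/\log(1/\eps)$, and $\kappa n/\bar L\sim\kappa'n/\bar L\sim s$.

(b) For some $\delta>0$, eventually $1/\eps\le e^{s/(1+\delta)}$. Hence $n\lesssim se^{s/(1+\delta)}$, and \eqref{eq:star} holds whenever $(1-\eta)(1+\delta)>1$. Steps 1--4 and the proof of Corollary \ref{cor:average} apply in this setting, and they give the assertion.

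(a) For some $\delta\in(0,1)$, eventually
\begin{equation}\label{eq:sub}
1/n\le\eps\le e^{-s/(1-\delta)}.
\end{equation}
By \eqref{eq:upper}, $\mu(E_n^H)\lesssim_\eta e^{-(1-2\eta)s}$ for every small $\eta$.

For the lower bound, put $m=\lceil(1+\eta)n/\bar L\rceil$. If $\omega\in\cA_m^+$ and $L_1+\dots+L_m>n$, then $(G\omega,0)\in E_n^H$. By Lemma \ref{lem:LD}, the second condition fails with probability $O_\eta(n^{-10})$. So Lemma \ref{lem:avoid}(ii) and \eqref{eq:sub} give, for small $\eps$,
\[
\mu(E_n^H)\ge\bar L^{-1}\bigl(\tfrac13e^{-\kappa'm}-O_\eta(n^{-10})\bigr)\ge e^{-(1+2\eta)s}.
\]
Thus $\log\mu(E_n^H)\sim-s$. Together with \eqref{eq:sub}, this shows that $n\,\mu(E_n^H)\to\infty$.

To prove the assertion about averages, it is therefore enough to show that in the closed billiard
\begin{equation}\label{eq:closed}
\mu(|S_nf|>C_f\eta n)\lesssim_{f,\eta}1/n
\end{equation}
for continuous $f$ of mean zero and small $\eta$, with $C_f$ independent of $\eta$.

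The block sum $\sum_{l<L_0}f(T^l\chi\omega)$ has mean zero. By (Y4) and uniform continuity, it differs by at most $\eta L_0$ from a function $U$ of finitely many coordinates. In particular, $|\EE U|\le\eta\bar L$.

Discard the exceptional set of Lemma \ref{lem:LD} for this $U$. Also discard the set where one of the blocks $0,\dots,n+1$ is longer than $\eta n$; its measure is $O_\eta(1/n)$ by Proposition \ref{prop:long}(i). On the rest of $\Delta$, the two incomplete blocks and the possible big block contribute $O(\|f\|_\infty\eta n)$ to $S_nf$. The other blocks contribute $O(\eta n)$ by \eqref{eq:LD}. This proves \eqref{eq:closed}.\qed

\section{Appendix}
\subsection{The constant \texorpdfstring{$K_A$}{K}}
\begin{proposition}\label{prop:K}
For every point $q$ of a corridor $I$,
\[
\int_{\mathbb R}P_{q,v}(\zeta>1)\,dv=K_I/|I|.
\]
In particular, $\Pi(\zeta>1)=K_A$.
\end{proposition}

\begin{proof}
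Multiplying the initial speed by $a>0$ divides the lifetime by $a$. So the integral equals $E_{q,1}\zeta+E_{q,-1}\zeta$, where $E_{q,v}$ denotes expectation under $P_{q,v}$. The mean of $1/W$ is
\[
\frac38\int_{1/3}^3\frac{dw}w=\lambda<1.
\]
Write $I=(a,b)$ and $p_\pm=p_I^\pm$. Summing the expected durations of the successive flights gives
\[
E_{q,1}\zeta=(b-q)+|I|\bigl(\lambda p_++\lambda^2p_+p_-+\lambda^3p_+^2p_-+\cdots\bigr)
=(b-q)+|I|\frac{\lambda p_+(1+\lambda p_-)}{1-\lambda^2p_+p_-}.
\]
The formula for $E_{q,-1}\zeta$ is symmetric. Their sum is $K_I/|I|$ by \eqref{eq:K}.
\end{proof}

\subsection{The limit law is not stable}
\begin{proposition}
If $\bar f$ is not constant on the union of the corridors, then the limit in Corollary \ref{cor:average}\textup{(a)} is nondegenerate and is not a stable law.
\end{proposition}

\begin{proof}
Let $q$ lie in a corridor. With positive probability, $\xi$ starts close to $q$ with a small velocity, and so stays close to $q$ up to time $1$. Hence $\bar f(q)$ belongs to the support of the limit law, which is therefore nondegenerate. The support is bounded, whereas every nondegenerate stable law, including the Gaussian, has unbounded support.
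\end{proof}

\end{document}
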